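\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\Large \bf Dark fronts and the smoothness of solitons\\[2mm] in the Qiao hierarchy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip.8cm

\begin{abstract}
\noindent We give a necessary and sufficient condition for a reflectionless solution of the Qiao hierarchy, whose data form an arbitrary signed measure of compact support, to stay smooth under all flows. Every positive measure yields a global dark solution, with no upper bound on the eigenvalues. These solutions are monotone fronts joining zero to the background, and they merge instead of scattering. For the two basic equations we also prove that a nonconstant positive solution with the same limit at both ends cannot stay below that limit.
\end{abstract}

\section{Introduction}

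The Camassa--Holm equation \cite{CH93} has a much studied integrable relative with cubic nonlinearity,
\begin{equation}\label{Q}
m_t+\big(m(u^2-u_x^2)\big)_x=0,\qquad m=u-u_{xx}.
\end{equation}
It goes back to Fokas, Fuchssteiner, Olver and Rosenau \cite{F95,Fu96,OR96}. Qiao \cite{Q06,Q07} rederived it and placed it in one hierarchy with
\begin{equation}\label{Q2}
m_t+\left(m^{-2}\right)_x-\left(m^{-2}\right)_{xxx}=0 .
\end{equation}
All members share the spectral problem
\begin{equation}\label{lax}
2\psi_x=-\psi+\lambda m\phi,\qquad 2\phi_x=\phi-\lambda m\psi .
\end{equation}

Ivanov and Lyons \cite{IL12} reduced (\ref{lax}), on a background $m_0>0$, to a Schr\"odinger equation and obtained $N$-soliton solutions in parametric form. They described these as dark, that is $m<m_0$, and as smooth for eigenvalues $0<\kappa_n<1/m_0$. They asked what happens outside this range, and expected wave breaking. Matsuno \cite{M13} found a sign error in their Jost solution and showed that the corrected solitons are bright. One bright soliton is smooth exactly when $m_0\kappa<\sqrt3/2$ \cite{S11,M13}. Matsuno imposes the same condition on $N$ solitons and derives it for $N=1$. For an extension of (\ref{Q}) with sources, the sufficient condition $m_0\sum\kappa_n<1/2$ is proved in \cite{SC26}.

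Multisolitons are constructed by other methods in \cite{Z13,BKS20}, and Fredholm determinant solutions of (\ref{Q}), including soliton gases, in \cite{DS26}. The travelling waves of (\ref{Q2}) are studied in \cite{LQ10,S11}, and we claim no novelty for a single travelling wave. Sakovich \cite{S11} observed that the part of a singular mKdV soliton between two poles gives a smooth solution of (\ref{Q2}) on the whole line. We use the same idea, to the right of the last pole.

In this paper we show that dark solitons do exist, but not between equal limits. We first exclude all localized dark solutions of (\ref{Q}) and (\ref{Q2}), reflectionless or not (Theorem \ref{nogo}). We then attach a solution of the hierarchy to a signed measure $\rho$. If $\rho\ge0$, it is a global dark front (Theorem \ref{dark}), which tends to a single travelling front (Theorem \ref{fusion}). The main result, Theorem \ref{main}, identifies all $\rho$ whose solutions are smooth under every flow. It contains Matsuno's condition as the case $\rho\le0$. It also answers the question of \cite{IL12}: eigenvalues above $1/m_0$ never cause breaking (Theorem \ref{IL}).

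\section{Reformulation of the hierarchy}

Put $a=1/m_0$ and $q=1/m$. The Lenard chain of Qiao's operators $\partial-\partial^3$ and $\partial m\partial^{-1}m\partial$ can be written as
\begin{equation}\label{lenard}
H_0=q-a,\qquad G_n-G_{n,xx}=mH_n,\qquad H_{n,x}=mG_{n+1,x},\qquad n\in\mathbb Z,
\end{equation}
where $G_n$, $G_{n,x}$ and $H_n$ tend to zero as $x\to+\infty$. A member of the hierarchy is an equation
\begin{equation}\label{member}
m_t+(mH)_x=0,\qquad H=h+\sum_n c_nH_n,
\end{equation}
with a constant $h$ and finitely many constants $c_n$. It is local if only $n\ge0$ occur. Otherwise some $G_n$ with $n\le0$ are additional unknowns. We attach to (\ref{member}) the dispersion law
\begin{equation}\label{disp}
f(\kappa)=-\kappa\sum_n c_n(a^2-\kappa^2)^n,\qquad v(\kappa)=\frac{f(\kappa)}{2\kappa}.
\end{equation}
The local members give all odd polynomials $f$.

With $u=m_0(1-G_0)$ we have $u-u_{xx}=m$ and $H_{-1}=\frac a2(m_0^2-u^2+u_x^2)$. Also $G_1=\frac12(q^2-a^2)$. Hence
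\[
\begin{array}{lll}
H=m_0^2-2m_0H_{-1}, & f=2m_0\kappa/(a^2-\kappa^2) &\mbox{for (\ref{Q})},\\[1mm]
H=a^3+a^2H_0+2H_1, & f=2\kappa^3-3a^2\kappa &\mbox{for (\ref{Q2})}.
\end{array}
\]
Equation (\ref{member}) says that the form $dy=\frac m2(dx-H\,dt)$ is closed. It is therefore equivalent to the existence of a function $x(y,t)$ with
\begin{equation}\label{recip}
x_y=2q,\qquad x_t=H .
\end{equation}

\section{Absence of localized dark solutions}

By scaling we take $m_0=1$ in this section. Let $m-1\in C^1([0,T];\mathcal S(\mathbb R))$, and for (\ref{Q}) let $u-1$ be of the same class. Assume that $0<m\le1$ and $m\not\equiv1$. We shall bound $T$ in terms of
\[
M_1=\int(1-m)\,dx,\qquad M_2=\int\frac{(1-m)^2}{m}\,dx,\qquad M_3=\int(1-m)(1-u)\,dx .
\]
We use an interaction functional, as is done for generalized KdV equations in \cite{D17}, following \cite{T07}. If $\sigma_1,\sigma_2\ge0$ are conserved densities with decaying fluxes $J_1,J_2$, then
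\begin{equation}\label{inter}
\mathcal I=\iint_{x'<x}\sigma_1(x')\sigma_2(x)\,dx'dx
\quad\mbox{satisfies}\quad
\dot{\mathcal I}=\int(\sigma_1J_2-\sigma_2J_1)\,dx,
\end{equation}
and $0\le\mathcal I\le\int\sigma_1\int\sigma_2$.

For (\ref{Q}) put $\sigma=1-m$, $w=1-u$, $Q=u^2-u_x^2$ and $P=w^2-w_x^2$. Then $w-w_{xx}=\sigma$, so $0\le w\le\max\sigma<1$ and $\int w\,dx=M_1$. Since $Q_x=2mu_x$, we have $(1/m)_t+(Q/m-4u)_x=0$ and $\dot M_3=\int QQ_x\,dx=0$. The densities $\sigma_1=\sigma$ and $\sigma_2=\sigma^2/m$ have the fluxes
\[
J_1=Q\sigma_1+2w-P,\qquad J_2=Q\sigma_2+2P .
\]
Writing $\Phi(s)=s^2/(1-s)$, so that $\sigma_2=\Phi(\sigma)=\sigma^2+\sigma\Phi(\sigma)$, we obtain
\[
\dot{\mathcal I}=2\int\sigma(P-\sigma w)\,dx-\int\Phi(\sigma)(2\sigma w-P)\,dx .
\]
The first integral equals $-\int w(3w_x^2+w_{xx}^2)\,dx\le0$. In the second, $2\sigma w-P\ge\sigma w+w(\sigma-w)$. As $\Phi(s)$ and $s\Phi(s)$ increase on $[0,1)$,
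\[
\int\Phi(\sigma)w(\sigma-w)\,dx\ge\int\Phi(w)w(\sigma-w)\,dx=\int\big(w\Phi(w)\big)_xw_x\,dx\ge0 .
\]
By H\"older's inequality, $\dot{\mathcal I}\le-\int\sigma^3w\,dx\le-M_3^3/M_1^2$, while $\mathcal I\le M_1M_2$.

For (\ref{Q2}) we work in the variable $y$. Here $H=q^3-\frac12q_{yy}$, and (\ref{recip}) gives the mKdV equation $4q_t+q_{yyy}-6q^2q_y=0$. The function $s=q-1$ is nonnegative. The densities $s$ and $s^2$ have the integrals $M_1/2$ and $M_2/2$, and their fluxes are given by
\[
4J_1=s_{yy}-6s-6s^2-2s^3,\qquad 4J_2=2ss_{yy}-s_y^2-6s^2-8s^3-3s^4 .
\]
Thus $\mathcal I\le M_1M_2/4$, and
\[
\dot{\mathcal I}=-\frac14\int(3ss_y^2+2s^4+s^5)\,dy\le-\frac12\int s^4dy\le-\frac{M_2^3}{4M_1^2}.
\]
Integration over $[0,T]$ gives the following result.

\begin{theorem}\label{nogo}
A nonconstant solution in the above class can satisfy $0<m\le1$ on $\mathbb R\times[0,T]$ only if $T\le M_1^3M_2/M_3^3$ for (\ref{Q}), and $T\le M_1^3/M_2^2$ for (\ref{Q2}).
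\end{theorem}

We therefore impose the condition $m\to m_0$ only at $+\infty$ from now on.

\section{Spectral measures and soliton solutions}\label{sec4}

Let $\mu$ be a finite real measure with compact support in $(0,\infty)$. Let $A[\mu]$ be the self-adjoint trace class operator on $L^2(0,\infty)$ with kernel $\int e^{-\kappa(2y+z+z')}d\mu(\kappa)$. As in the Fredholm determinant method for KdV \cite{P84}, put
\begin{equation}\label{tau}
\tau[\mu]=\det(I+A[\mu])=1+\sum_{n\ge1}\frac1{n!}\int\det\Big(\frac1{\kappa_i+\kappa_j}\Big)_{i,j=1}^n e^{-2y\sum\kappa_i}\,d\mu^{\otimes n}.
\end{equation}
The Cauchy determinants lie between $0$ and $\prod(2\kappa_i)^{-1}$. Hence $\tau[\mu]$ is entire in $y$ and tends to $1$ as $y\to+\infty$. If $\mu\ge0$ and $\mu\ne0$, it is positive and $(\ln\tau[\mu])_{yy}>0$. If $\mu_j\to\mu$ weakly, with supports in a fixed compact set, then $\tau[\mu_j]\to\tau[\mu]$ with all derivatives, uniformly on every half-line $[y_0,\infty)$.

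For $p>0$ define the Jost solution
\begin{equation}\label{jost}
\psi[\mu](y,p)=e^{-py}\,\tau\Big[\frac{p-\kappa}{p+\kappa}\,\mu\Big]\Big/\tau[\mu].
\end{equation}
Suppose first that $\mu=\sum R_n\delta_{\kappa_n}$. Let $K={\rm diag}(\kappa_n)$, $R={\rm diag}(R_n)$, ${\bf e}=(e^{-\kappa_ny})_n$ and $\Gamma_{ij}={\bf e}_i{\bf e}_j/(\kappa_i+\kappa_j)$, so that
\begin{equation}\label{cauchy}
K\Gamma+\Gamma K={\bf e}{\bf e}^T=-\Gamma_y .
\end{equation}
We use three classical facts \cite{KM56,ZMNP}: $\tau=\det(I+\Gamma R)$; the vector $\Psi=(\psi(y,\kappa_n))_n$ solves $(I+\Gamma R)\Psi={\bf e}$; and
\begin{equation}\label{schr}
\psi_{yy}=\big(p^2-2(\ln\tau)_{yy}\big)\psi .
\end{equation}
These are algebraic identities, valid for all real $R_n$. In particular, any $p$ may be counted among the $\kappa_n$ with weight zero. With $\ell=(\ln\tau)_y$, differentiation gives
\begin{equation}\label{ell}
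\ell=-{\bf e}^TR\Psi,\qquad \frac{\partial\ell}{\partial R_n}=-\Psi_n^2,\qquad (I+\Gamma R)\Psi_y=-(K+\ell){\bf e}.
\end{equation}

Our spectral data are a finite real measure $\rho\ne0$ with compact support $S\subset(0,\infty)$. For a nonlocal member we assume $a\notin S$. Put $\rho_t=e^{f(\kappa)t}\rho$, and let $\tau_\pm$ and $\psi_\pm$ correspond to $\mu=-(a\pm\kappa)\rho_t$. Let $Y(t)$ be the largest real zero of $\tau_+\tau_-$, with $Y=-\infty$ if there is none. For $y>Y(t)$ define
\begin{equation}\label{sol}
\phi=e^{ay}\frac{\tau_+}{\tau_-},\qquad x=ht+2\ln\phi,\qquad \frac1m=q=\frac{\phi_y}{\phi}.
\end{equation}
We call $\rho_t$ {\it regular} if $q>0$ on $(Y,\infty)$ and $x\to-\infty$ as $y\downarrow Y$. This means that $y\mapsto x$ is a diffeomorphism onto the whole line.

To check that (\ref{sol}) solves (\ref{member}), let $\rho_t=\sum\rho_n\delta_{\kappa_n}$ and $R_\pm=-(a\pm K)\,{\rm diag}(\rho_n)$. Then $R_\mp(a\pm K)=(a\mp K)R_\pm$, and (\ref{cauchy}) gives $\Gamma(a\mp K)=(a\pm K)\Gamma\mp{\bf e}{\bf e}^T$. It follows that
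\[
(I+\Gamma R_\mp)(a\pm K)\Psi_\pm=(a\pm K\pm\ell_\pm){\bf e}.
\]
Comparing this with the last formula in (\ref{ell}), and using $q=a+\ell_+-\ell_-$, we find
\begin{equation}\label{dirac}
\psi_{-,y}=q\psi_--(a+p)\psi_+,\qquad \psi_{+,y}=(a-p)\psi_--q\psi_+ .
\end{equation}
By (\ref{ell}) and (\ref{dirac}), $\partial q/\partial\rho_n=-(\psi_+\psi_-)_y$ at $p=\kappa_n$. We integrate from $+\infty$. The result is that, when $\rho_t$ is replaced by $e^{sg}\rho_t$ with a continuous function $g$,
\begin{equation}\label{var}
\frac{\partial}{\partial s}\Big|_{s=0}\ln\frac{\tau_+}{\tau_-}=-\int g(\kappa)\,\psi_+(y,\kappa)\psi_-(y,\kappa)\,d\rho_t(\kappa).
\end{equation}
Every measure is a weak limit of finite sums of atoms in its support. All the functions above are ratios of determinants (\ref{tau}), and they converge locally uniformly in $y$, $s$ and $p$ away from the zeros of the denominators. Thus (\ref{schr}), (\ref{dirac}) and (\ref{var}) hold for all measures.

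Now let $\rho_t$ be regular, so that $\partial_x=\frac m2\partial_y$. At $p=\kappa$ put
\[
Z=2\psi_+\psi_-,\qquad G=(a-\kappa)\psi_-^2+(a+\kappa)\psi_+^2 .
\]
From (\ref{dirac}) we get $G_x=(a-\kappa)\psi_-^2-(a+\kappa)\psi_+^2$, and then $Z_x=mG_x$ and $G-G_{xx}=(a^2-\kappa^2)mZ$. Hence
\begin{equation}\label{HG}
H_n=\int\kappa(a^2-\kappa^2)^nZ\,d\rho_t,\qquad G_n=\int\kappa(a^2-\kappa^2)^{n-1}G\,d\rho_t
\end{equation}
satisfy the two recursions in (\ref{lenard}). Formula (\ref{var}) with $g=-2\kappa$ gives $H_0=q-a$. With $g=f$ it gives $x_t=h-\int fZ\,d\rho_t=H$. This is (\ref{recip}). Finally, the set $\{y>Y(t)\}$ is open, by the continuity of $\tau_\pm$ on half-lines. So {\it on any open time interval where $\rho_t$ is regular, (\ref{sol}) defines a positive real analytic solution of (\ref{member}) for all $x\in\mathbb R$, with $m\to m_0$ as $x\to+\infty$.}

Eliminating $\psi_+$ from (\ref{dirac}) and comparing with (\ref{schr}) gives
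\[
\phi_{yy}=\big(a^2-2(\ln\tau_-)_{yy}\big)\phi .
\]
This is the Schr\"odinger equation of \cite{IL12} at $\lambda=0$. It shows that a zero of $\tau_+$ at which $\tau_-\ne0$ is simple. If $Y$ is such a zero, then
\begin{equation}\label{vac}
m\sim e^{(x-ht)/2}/\phi_y(Y,t),\qquad x\to-\infty .
\end{equation}

\section{Dark solitons}\label{sec5}

Let $\rho\ge0$, and write $\tau_\pm=\det(I-A_\pm)$ with $A_\pm=A[(a\pm\kappa)\rho_t]$. The operator $A_+$ is nonnegative. Its norm is continuous in $y$, and tends to $0$ as $y\to+\infty$ and to $\infty$ as $y\to-\infty$. Hence $\tau_+$ has a largest zero $Y_+$, with $\|A_+\|=1$ there and $\|A_+\|<1$ for $y>Y_+$.

The kernel of $A_-$ is bounded in modulus by $\theta$ times that of $A_+$, where $\theta=\max_S|a-\kappa|/(a+\kappa)<1$. So $\|A_-\|\le\theta$ and $\tau_->0$ on $[Y_+,\infty)$. Thus $Y=Y_+$ and (\ref{vac}) holds. For $y>Y$ we may expand the logarithms in traces:
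\begin{equation}\label{series}
\ln\frac{\tau_-}{\tau_+}=\sum_{n\ge1}\frac1n\int\frac{\prod_i(a+\kappa_i)-\prod_i(a-\kappa_i)}{(\kappa_1+\kappa_2)(\kappa_2+\kappa_3)\cdots(\kappa_n+\kappa_1)}\,e^{-2y\sum\kappa_i}\,d\rho_t^{\otimes n}.
\end{equation}
Every integrand is positive. Therefore $q-a$ is the Laplace transform of a positive measure, and in particular $q>a$ and $q_y<0$.

The profile $m(\cdot,0)$ determines $\rho$. Indeed, it determines $y(x)$, because $y_x=m/2$ and $x-2ay\to0$ at $+\infty$. Hence it determines the measure whose Laplace transform is (\ref{series}). If two data differ, let $\kappa_0$ be the least point in the support of their difference. Near the exponent $2\kappa_0$ only the term $n=1$, which is $\int e^{-2\kappa y}d\rho$, contributes to the difference of the two series. So the series differ. We have proved the following.

\begin{theorem}\label{dark}
For every $\rho\ge0$ and every member of the hierarchy, (\ref{sol}) is a real analytic solution on $\mathbb R^2$ with
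\[
0<m<m_0,\qquad m_x>0,\qquad m(-\infty,t)=0,\qquad m(+\infty,t)=m_0 .
\]
Different measures give different solutions.
\end{theorem}

For (\ref{Q}) it is the momentum $m$ that is bounded. The velocity $u=m_0(1-G_0)$ is analytic and tends to $m_0$ at $+\infty$, but in general it grows like $e^{-x}$ at $-\infty$.

We turn to large times, and allow $\rho$ to change sign. Denote by $\mathcal M_\kappa(x)$ the profile given by $\rho=\delta_\kappa$ at $t=0$. Suppose that $v$ attains its maximum over $S$ at a single point $\kappa_*$, and that $\rho\ge0$ near $\kappa_*$. Define $b(t)$ by
\[
\int e^{2\kappa(v(\kappa)t-b(t))}\,d|\rho|=1 .
\]
With $(v(\kappa_*)\pm\varepsilon)t$ in place of $b(t)$, this integral tends to $0$ and to $\infty$ respectively as $t\to+\infty$. Hence $b(t)/t\to v(\kappa_*)$. It follows that $e^{-2\kappa b(t)}\rho_t\to\delta_{\kappa_*}$ weakly. Passing to this measure amounts to shifting $y$ by $b(t)$ and $x$ by $X(t)=ht+2ab(t)$.

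For the limit measure, $\tau_-$ and $e^{-ay}\phi_y$ have positive lower bounds on a half-line containing the zero of $\phi$ in its interior. On this half-line $\tau_-$, $e^{-ay}\phi$ and $e^{-ay}\phi_y$ converge uniformly. So for large $t$ the function $\phi$ is increasing there and has one zero, which means that $\rho_t$ is regular. Moreover $m=\phi/\phi_y$ converges uniformly to a uniformly continuous function of $y$, and the inverse function of $\phi$ converges uniformly on $[0,\infty)$. Since $\phi=e^{x/2}$ in the shifted variables, we obtain the next result.

\begin{theorem}\label{fusion}
Under these assumptions the solution is smooth for all large $t$, and
\[
\sup_{x\in\mathbb R}\big|m(x+X(t),t)-\mathcal M_{\kappa_*}(x)\big|\to0,\qquad \frac{X(t)}t\to h+2av(\kappa_*),
\]
as $t\to+\infty$. The same holds as $t\to-\infty$ with the minimum of $v$ in place of the maximum.
\end{theorem}

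\section{The smoothness condition}\label{sec6}

Let $\rho=\rho^+-\rho^-$ be the Jordan decomposition. We call $\rho^+$ the dark part and $\rho^-$ the bright part. Put $k=\max{\rm supp}\,\rho^-$, with $k=0$ if $\rho^-=0$. We shall show that smoothness under all flows is equivalent to
\begin{equation}\label{cond}
{\rm supp}\,\rho^+\subset[k,\infty),\qquad k\le\frac{\sqrt3}{2}a,\qquad k<\frac{\sqrt3}{2}a\ \mbox{ if $\rho$ is a single atom}.
\end{equation}

Assume (\ref{cond}). It is unchanged when $\rho$ is replaced by $\rho_t$, so we take $t=0$. The case $k=0$ is Theorem \ref{dark}. Let $k>0$ and $\lambda=\sqrt{a^2-k^2}$. The first condition says that
\[
\mu=(a+\kappa)\,\frac{\kappa-k}{\kappa+k}\,\rho\ \ge0 .
\]
Hence $\tau_0=\tau[\mu]$ is positive and $V=-2(\ln\tau_0)_{yy}\le0$. We express the solution as a twofold Darboux--Crum transform of $V$, by means of
\[
\eta=\psi[\mu](y,a),\qquad \varphi=e^{ky}\frac{\tau_+}{\tau_0},\qquad W=(a+k)\,e^{(k-a)y}\frac{\tau_-}{\tau_0}.
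\]
These functions are analytic on $\mathbb R$ and positive for large $y$. By (\ref{jost}) and (\ref{sol}),
\[
\psi_+(y,k)=\frac1\varphi,\qquad \psi_-(y,k)=\frac{(a+k)\eta}{W},\qquad q=\frac{\varphi_y}{\varphi}-\frac{W_y}{W}.
\]
Substituting in (\ref{dirac}) gives two identities, which extend to all $y$ by analyticity:
\begin{equation}\label{wr}
W=\varphi_y\eta-\varphi\eta_y,\qquad W_y=-\lambda^2\varphi\eta .
\end{equation}
Since $k<a$, the function $W$ vanishes at $+\infty$, so $W=\lambda^2\int_y^\infty\varphi\eta\,dz$.

Let $Y_+\ge-\infty$ be the largest zero of $\tau_+$. Suppose that $\eta$ had a largest zero $y_1>Y_+$. The integral would give $W(y_1)>0$, while (\ref{wr}) would give $W(y_1)=-\varphi\eta_y\le0$. Therefore $\eta>0$ for $y>Y_+$. The integral now shows that $\tau_->0$ for $y>Y_+$, and also at $Y_+$ if it is finite. Thus $Y=Y_+$.

For $y>Y$ put $r=W/(\varphi\eta)>0$. Then (\ref{wr}) gives
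\begin{equation}\label{key}
q=\frac{\eta_y}{\eta}+r+\frac{\lambda^2}{r}\ \ge\ \frac{\eta_y}{\eta}+2\lambda .
\end{equation}
From $\eta_{yy}=(a^2+V)\eta$ we have
\[
\eta_y+a\eta=-\int_y^\infty e^{a(y-z)}V(z)\eta(z)\,dz\ \ge0 .
\]
Consequently
\begin{equation}\label{bound}
q\ge2\lambda-a\ge0 .
\end{equation}
The first inequality is strict unless $\mu=0$, that is, unless $\rho$ is a single atom at $k$. In that case the second is strict by (\ref{cond}). So $q>0$.

It remains to show that $x\to-\infty$ as $y\downarrow Y$. This is clear if $Y$ is finite. Let $Y=-\infty$, and suppose that $q$ were integrable at $-\infty$. By (\ref{key}),
\[
(\ln r)_y=-q-\eta_y/\eta\ge2\lambda-2q .
\]
Then $r\to0$ as $y\to-\infty$, and $q\ge\lambda^2/r-a\to\infty$, a contradiction. Hence $\rho$ is regular.

The dark part decides the behaviour on the left. If $\rho^+=0$, then $\tau_\pm>0$ on $\mathbb R$, and (\ref{HG}) gives $q^2-a^2=2G_1<0$, that is $m>m_0$. If $\rho^+\ne0$, the quadratic form of $A_+$ at the function $e^{-z}$ is
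\[
\int e^{-2\kappa y}\,\frac{a+\kappa}{(1+\kappa)^2}\,d\rho .
\]
After multiplication by $e^{2ky}$ it has a positive, possibly infinite, limit as $y\to-\infty$. Indeed, either $\rho^+$ charges $(k,\infty)$, or it is an atom at $k$ and $\rho^-$ has no atom there. So an eigenvalue of $A_+$ passes through $1$, $Y$ is finite, and (\ref{vac}) holds.

For the converse, assume that $e^f\rho$ is regular for every odd polynomial $f$. These polynomials are dense in $C(S)$. Hence the measures $e^f\rho$ approximate in total variation every $g\rho$ with $0\le g\in L^1(|\rho|)$. Taking normalized restrictions of $\rho^\pm$ to shrinking intervals, we obtain as weak limits all the measures
\begin{equation}\label{atoms}
-\alpha\,\delta_k+\beta\,\delta_{\kappa_2},\qquad \alpha>0,\quad \beta\ge0,\quad \kappa_2\in{\rm supp}\,\rho^+,
\end{equation}
provided that $k>0$, and with $\beta=0$ if $\rho^+=0$. The property that $\tau_\pm>0$ on some half-line $[y_1,\infty)$ and $q(y_1)<0$ is stable under weak perturbations. So no measure (\ref{atoms}) has it.

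The one-soliton formulas of Section \ref{sec7} now give $k\le\sqrt3a/2$, and they exclude equality when $\rho$ is a single atom. They also show that (\ref{bound}) is approached along the flows. The two-soliton formulas of Section \ref{sec8} exclude $\kappa_2<k$. This completes the proof of our main result.

\begin{theorem}\label{main}
The solution (\ref{sol}) is regular at all times, for all local members of the hierarchy, if and only if (\ref{cond}) holds. It is then global and real analytic for the nonlocal members as well, and its supremum over all $x$, $t$ and all members is
\[
\sup m=\frac{m_0}{2\sqrt{1-m_0^2k^2}-1}\ \in[m_0,\infty].
\]
If $\rho^+=0$ then $m>m_0$ everywhere. If $\rho^+\ne0$ then $m\to0$ as $x\to-\infty$.
\end{theorem}

The data of \cite{IL12} are eigenvalues $\kappa_n\ne a$ and norming constants $R_n>0$, with $\tau_-=\tau[\sum R_n\delta_{\kappa_n}]$. They correspond to $\rho_n=R_n/(\kappa_n-a)$. Eigenvalues below $a$ are bright and those above $a$ are dark, so the first condition in (\ref{cond}) is automatic.

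For these data each of the equations (\ref{Q}) and (\ref{Q2}) detects a violation by itself. Suppose that $\sqrt3a/2<k<a$. Let $t\to+\infty$ for (\ref{Q}) and $t\to-\infty$ for (\ref{Q2}). On any half-line $y\ge v(k)t+y_1$ the dark exponentials $e^{2\kappa_n(v(\kappa_n)t-y)}$ tend to zero uniformly. The purely bright terms of (\ref{tau}) are positive, so $\tau_\pm>0$ there for large $|t|$. At $y=v(k)t+O(1)$ each bright exponential with $\kappa_n\ne k$ tends to $0$ or to $\infty$. Hence $q$ tends to a translate of the one-soliton with eigenvalue $k$, which takes negative values. This gives the following.

\begin{theorem}\label{IL}
For arbitrary eigenvalues $\kappa_n\ne1/m_0$ and $R_n>0$, the $N$-soliton solution of (\ref{Q}), or of (\ref{Q2}), is smooth for all times if and only if no $m_0\kappa_n$ lies in $(\sqrt3/2,1)$ and $(N,m_0\kappa_1)\ne(1,\sqrt3/2)$. It is dark if $m_0\kappa_n>1$ for all $n$.
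\end{theorem}

\section{Example: one-soliton solutions}\label{sec7}

Let $\rho=\rho_1\delta_\kappa$ and $E=\frac{\rho_1}{2\kappa}e^{f(\kappa)t-2\kappa y}$. Then $\tau_\pm=1-(a\pm\kappa)E$, and
\begin{eqnarray*}
x&=&2ay+ht+2\ln\frac{1-(a+\kappa)E}{1-(a-\kappa)E},\\
q&=&a+\frac{4\kappa^2E}{1-2aE+(a^2-\kappa^2)E^2}.
\end{eqnarray*}
The wave moves with the speed $c=h+2av(\kappa)$.

Take $\rho_1<0$. If $\kappa<a$, the minimum of $q$ is $2\sqrt{a^2-\kappa^2}-a$, attained at $E=-(a^2-\kappa^2)^{-1/2}$. It changes sign at $\kappa=\sqrt3a/2$, as found in \cite{S11,M13}. If $\kappa=a$, then $q\to-a$ as $y\to-\infty$. If $\kappa>a$, then $Y$ is a zero of $\tau_-$ and $q\to-\infty$ there. So $q$ takes negative values on $(Y,\infty)$ whenever $\kappa>\sqrt3a/2$.

For $\rho_1>0$ we obtain a dark front for every $\kappa$. When $\kappa=a/2$ the parameter can be eliminated:
\[
m=\frac{m_0}{2}\left(1+\frac{\xi-3}{\sqrt{\xi^2+2\xi+9}}\right),\qquad \xi=e^{(x-ct-x_0)/2}.
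\]
Here $c=\frac{11}{3}m_0^2$ for (\ref{Q}) and $c=-\frac32m_0^{-3}$ for (\ref{Q2}).

\section{Example: two-soliton solutions}\label{sec8}

For two atoms with $\kappa_1>\kappa_2$, define $E_1,E_2$ as above and put $\gamma=(\kappa_1-\kappa_2)/(\kappa_1+\kappa_2)$. Then
\[
\tau_\pm=1-(a\pm\kappa_1)E_1-(a\pm\kappa_2)E_2+\gamma^2(a\pm\kappa_1)(a\pm\kappa_2)E_1E_2 .
\]
Consider equation (\ref{Q2}), for which $v$ is increasing. If $\rho_1,\rho_2>0$, Theorem \ref{fusion} shows that the solution is the front $\mathcal M_{\kappa_2}$ in the far past and the front $\mathcal M_{\kappa_1}$ in the far future. If $\rho_2<0<\rho_1$ and $\kappa_2\le\sqrt3a/2$, the front overtakes a bright soliton and absorbs it, and the solution stays smooth throughout.

The opposite order, $\rho_1<0<\rho_2$ with $\kappa_2<\kappa_1<a$, is the case needed in Section \ref{sec6}. Put
\[
B_j=(a-\kappa_j)|E_j|,\qquad \nu_j=\frac{a+\kappa_j}{a-\kappa_j},\qquad F(B)=\frac{1+B}{1+\gamma^2B}.
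\]
Then $\tau_->0$ if and only if $B_2/F(B_1)<1$, and $\tau_+>0$ if and only if $\nu_2B_2/F(\nu_1B_1)<1$. Both ratios strictly decrease in $y$, because
\[
\frac{BF'(B)}{F(B)}\le\frac{1-\gamma}{1+\gamma}=\frac{\kappa_2}{\kappa_1},
\]
with equality only at $B=1/\gamma$.

Choose the weights so that $B_1=1/(\gamma\sqrt{\nu_1})$ and $B_2=F(B_1)$ at $y=t=0$. Then $\tau_-$ vanishes at $y=0$ and is positive for $y>0$. With $\lambda_j=\sqrt{a^2-\kappa_j^2}$ we compute, at $y=0$,
\[
\left(\frac{F(\nu_1B_1)}{F(B_1)}\right)^{1/2}=\frac{\gamma+\sqrt{\nu_1}}{1+\gamma\sqrt{\nu_1}}
=\frac{a+\lambda_1+\kappa_2}{a+\lambda_1-\kappa_2}>\frac{a+\lambda_2+\kappa_2}{a+\lambda_2-\kappa_2}=\sqrt{\nu_2},
\]
since $\lambda_1<\lambda_2$. Hence $\tau_+>0$ on $[0,\infty)$, and $q\to-\infty$ as $y\downarrow0$. For these weights the solution is singular, however small the two eigenvalues are.

\section{Conclusions}

A reflectionless solution of the Qiao hierarchy is smooth under all flows precisely when its bright eigenvalues lie below the dark ones and do not exceed $\sqrt3/(2m_0)$, apart from the single critical soliton. The dark solutions constructed here are fronts, and they form an infinite-dimensional family. Eigenvalues above $1/m_0$ in the data of \cite{IL12} produce such fronts. For those data the breaking comes only from the window $\sqrt3/2\le m_0\kappa_n<1$.

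For general signs, the necessity of (\ref{cond}) is proved for the hierarchy as a whole. One fixed equation may keep an offending eigenvalue hidden behind the front, and we have decided this case only for the data of \cite{IL12}. The Cauchy problem with $m\to0$ at one end, and the stability of the fronts under perturbations that carry radiation, are not treated here.

\end{document}
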